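# Private Minimum $k$-Cut with Optimal Error in Expected Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Minimum $k$-Cut problem, the task is to partition the vertices of a weighted graph into $k$ non-empty parts so that the total weight of the edges between the parts is minimum. Chandra, Dinitz, Fan, and Zou [2024] showed that under edge differential privacy the optimal additive error for this problem is $\Theta(k\log n/\varepsilon)$. Their algorithms with this error are not efficient when $k$ is unbounded. In polynomial time they obtained a 2-approximation with additive error $\tilde O(k^{1.5}/\varepsilon)$, under approximate privacy.

In this paper, we close this gap. We give an $\varepsilon$-differentially private algorithm that runs in expected polynomial time for all $k$ and outputs a $k$-cut of expected weight at most $(2-2/k)\cdot\mathrm{OPT}+O(k\log n/\varepsilon)$. The factor 2 is optimal under the Small Set Expansion Hypothesis, and the additive term is optimal for $k\le n^{1-\Omega(1)}$ whatever multiplicative factor is allowed. The algorithm rests on a structural theorem: the intersection graph of the *nearly extreme* sets of any weighted graph has tree-independence number at most 4.

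## 1 Introduction

Let $G$ be a graph with $n$ vertices and non-negative edge weights. A *$k$-cut* of $G$ is a partition of its vertices into $k$ non-empty parts, and its weight is the total weight of the edges joining different parts. We write $\mathrm{OPT}$ for the minimum weight of a $k$-cut. In the private version of Minimum $k$-Cut, the vertices are public and the edges are sensitive. The algorithm has to output the partition itself, and the distribution of its output should barely change when the weight of one edge changes by 1.

The case $k=2$ was one of the first combinatorial problems studied under differential privacy. Gupta, Ligett, McSherry, Roth, and Talwar [GLM+10] showed that its optimal additive error is $\Theta(\log n/\varepsilon)$. Chandra, Dinitz, Fan, and Zou [CDFZ24] extended this to general $k$. On unweighted graphs they achieved additive error $O(k\log n/\varepsilon)$, in exponential time under pure privacy and in time $n^{O(k)}(\log n)^{O(k^2)}$ under approximate privacy. They also proved a matching lower bound for $k\lesssim\sqrt n$.

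When $k$ is part of the input the problem is NP-hard, so an efficient algorithm has to lose a multiplicative factor. Without privacy, the factor $2-2/k$ is achievable [SV95]. With privacy, however, the known efficient algorithms lose much more in the additive term. Chandra et al. obtained $2\cdot\mathrm{OPT}+\tilde O(k^{1.5}/\varepsilon)$ under approximate privacy. Under pure privacy, Aamand et al. [ACD+25] obtained $2\cdot\mathrm{OPT}+\tilde O(nk/\varepsilon)$, and asked whether error $\operatorname{polylog}(n)/\varepsilon$ is efficiently achievable even for $k=2$. Thus it remained open whether one efficient algorithm can have both the best ratio and the optimal additive error.

We prove that it can, for all $k$ and under pure privacy.

**Theorem 1.** *There is an $\varepsilon$-differentially private algorithm for Minimum $k$-Cut whose expected running time is polynomial in the input length. For every $t\ge0$, with probability at least $1-e^{-t}$ its output has weight at most*
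$$\Big(2-\frac2k\Big)\mathrm{OPT}+O\Big(\frac{k\log n+t}{\varepsilon}\Big).$$
*In particular, the expected weight is at most $(2-2/k)\mathrm{OPT}+O(k\log n/\varepsilon)$.*

The degree of the polynomial does not depend on $k$ or $\varepsilon$. For $k=2$ the ratio is 1, which answers the question of Aamand et al. with an algorithm running in expected polynomial time. Stopping the algorithm after $(1+e^\varepsilon)/\delta$ times the bound on its expected running time gives $(\varepsilon,\delta)$-privacy and changes its output with probability at most $\delta$. So for $\varepsilon\le1$ and inverse-polynomial $\delta$, the same error is achieved in worst-case polynomial time.

The algorithm is based on a combinatorial result that does not involve privacy. Let $d(S)$ be the total weight of the edges leaving a vertex set $S$. We call a non-empty proper subset $S$ of the vertices *nearly extreme* if $d(A)>0.99\,d(S)$ for every non-empty $A\subsetneq S$.

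**Theorem 2.** *A weighted graph has at most $n^{10}$ nearly extreme sets, and they can be listed in polynomial time. Their intersection graph has a tree decomposition, computable in polynomial time, in which no bag contains five pairwise disjoint sets.*

Finally, we consider the optimality of Theorem 1. Scaling up the weights makes the additive term negligible. Hence, by a result of Manurangsi [Man17], the ratio cannot be replaced by a constant below 2, assuming the Small Set Expansion Hypothesis and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For the additive term, we give a short variant of the lower bound of [CDFZ24] on instances with $\mathrm{OPT}=0$, so that it holds for every multiplicative factor.

**Theorem 3.** *Let $2\le k\le n/2$. For every $\varepsilon$-differentially private algorithm for Minimum $k$-Cut, there is an $n$-vertex graph with $\mathrm{OPT}=0$ on which the expected weight of the output is at least $\frac{k-1}{2}\big\lfloor\frac1{2\varepsilon}\log\frac{n-k}{k-1}\big\rfloor$.*

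For $\varepsilon\le1$, $k\le n^{1-\Omega(1)}$, and large $n$, this is $\Omega(k\log n/\varepsilon)$.

**Techniques.** The $k^{1.5}$ term is the price of composing $k$ private cut computations. We avoid composition by selecting the whole solution at once. We choose $k-1$ pairwise disjoint sets with a single application of the exponential mechanism [MT07]. An edge touches at most two of these sets, so a score that is computed set by set has constant sensitivity. The difficulty is to find a score for which the mechanism is both accurate and efficient.

Without privacy, a $(2-2/k)$-approximation is obtained by choosing disjoint *extreme* sets, that is, sets $S$ with $d(A)>d(S)$ for all non-empty $A\subsetneq S$. These form a laminar family [WN87], so the cheapest choice can be found by dynamic programming [NK07]. However, changing one edge can destroy an extreme set. Nearly extreme sets are more robust: every set contains one that is almost as cheap and that satisfies the definition with a margin of order $\log n/\varepsilon$. Our score penalizes the lack of this margin, which concentrates the mechanism on nearly extreme sets.

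Nearly extreme sets are not laminar, as the arcs of a cycle show. Theorem 2 recovers enough structure for dynamic programming. Its proof starts from the observation that a nearly extreme set overlapping $S$ contains almost half of the edges leaving $S$. Thus a set can be overlapped from at most two directions.

For pure privacy, all the other sets must also be output with their correct, tiny probabilities. We show that there are only $n^{O(j)}$ sets whose penalty is at most $j\log n/\varepsilon$. For each selected set we then flip a biased coin that either keeps the set or searches the $j$-th of these lists for a replacement. The bias is small enough to pay for the search, and it is calibrated so that the output has the required distribution.

**Related work.** Combining the exponential mechanism with bounds on the number of near-minimum cuts is due to Gupta et al. [GLM+10]. They also add edges to a graph to make these bounds applicable, a device that we reuse inside the proof of Lemma 11. Benczúr [Ben95] described how cuts within a factor $6/5$ of the global minimum can cross. Theorem 2 is in the same spirit, but concerns sets whose cut values range over all scales.

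Cuts with prescribed terminals are much harder to release. Already a minimum $s$-$t$ cut requires additive error $\Omega(n)$ [DMN23]. Recent polynomial-time algorithms release a synthetic graph that approximates all cuts under approximate privacy [EKK+26, LM26]. Their additive error is nearly linear in $n$, so they do not give bounds of the form of Theorem 1.

## 2 Preliminaries

Logarithms are natural. A weighted graph $G$ consists of a public set $V$ of $n\ge2$ vertices and a non-negative rational weight for each pair of vertices. Two graphs on $V$ are *neighboring* if their weights differ on a single pair, by at most 1. An algorithm $\mathcal M$ is *$(\varepsilon,\delta)$-differentially private* [DMNS06] if $\Pr[\mathcal M(G)\in X]\le e^\varepsilon\Pr[\mathcal M(G')\in X]+\delta$ for all neighboring $G,G'$ and all sets $X$ of outputs. Pure, or $\varepsilon$-differential, privacy is the case $\delta=0$.

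For disjoint $A,B\subseteq V$, let $w(A,B)$ be the total weight of the edges between $A$ and $B$, so that $d(S)=w(S,V\setminus S)$. For a partition $P$ of a subset of $V$, let $w(P)$ be the total weight of the edges between different parts of $P$. An edge *lies inside* a set if both its ends are in the set. For $A\subseteq S$ we have
$$2w(A,S\setminus A)=d(A)+d(S\setminus A)-d(S).\tag{1}$$

Let $\mu(S)$ be the minimum of $d(A)$ over all non-empty $A\subsetneq S$, with $\mu(S)=+\infty$ if $|S|=1$. The value $\mu(S)$ and a minimizer can be found by computing, for all distinct $u,v\in S$, a minimum cut between $u$ and $(V\setminus S)\cup\{v\}$. We fix $\eta=1/100$. The family of nearly extreme sets is
$$\mathcal C=\{S:\ \emptyset\ne S\subsetneq V,\ \mu(S)>(1-\eta)d(S)\}.$$
It contains all singletons. By (1),
$$w(A,S\setminus A)>(\tfrac12-\eta)\,d(S)\qquad\text{for all }S\in\mathcal C\text{ and }\emptyset\ne A\subsetneq S.\tag{2}$$

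Two sets *overlap* if they intersect and neither contains the other. The *intersection graph* of a family has the members of the family as vertices, with two members adjacent if they intersect. A family is *connected* if its intersection graph is.

We use the following known results.

- **Exponential mechanism** [MT07]. Let $\Omega$ be a finite set that does not depend on the graph. Let $\varphi\colon\Omega\to\mathbb R$ be a score whose values change by at most $\Delta$ between neighboring graphs. Then choosing $F\in\Omega$ with probability proportional to $e^{-\gamma\varphi(F)}$ is $2\gamma\Delta$-differentially private.
- **Small cuts** [KS96, VY92]. If a graph has minimum cut $\lambda>0$ and $\alpha$ is a positive integer, then it has at most $n^{2\alpha}$ cuts of weight at most $\alpha\lambda$. The cuts can be listed in non-decreasing order of weight with polynomial delay.
- **Optimal attack** [Cun85]. For $b\ge0$, the maximum of $b(|P|-1)-w(P)$ over all partitions $P$ of the vertices of a graph can be computed in polynomial time.
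- **Tree-independence number** [DMŠ24]. If no minimal separator of a graph contains an independent set of size 3, then one can compute in polynomial time a tree decomposition in which no bag contains an independent set of size 5.

Recall that for every minimal separator $X$ of a graph $\Gamma$, there are two components of $\Gamma-X$ such that each vertex of $X$ has a neighbor in both.

## 3 Nearly extreme sets

In this section, we prove Theorem 2. We begin by listing a somewhat larger family, which we need again later. A non-empty set $S\subsetneq V$ is *compact* if $w(A,S\setminus A)>d(S)/3$ for all non-empty $A\subsetneq S$. By (2), every nearly extreme set is compact.

**Lemma 4.** *One can compute in polynomial time a list of at most $n^{10}$ sets that includes all compact sets.*

*Proof.* Starting from $K=V$, recursively split each set $K$ with $|K|\ge2$ along a minimum cut of $G[K]$, and denote the weight of this cut by $\lambda_K$. This produces $2n-1$ sets, including all singletons. We list all of them. For each $K$ with $\lambda_K>0$, we also list both sides of every cut of $G[K]$ of weight at most $3\lambda_K$. The list has at most $(2n-1)(1+2n^6)\le n^{10}$ members.

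Let $S$ be compact with $|S|\ge2$, and let $K$ be the smallest set of the recursion that contains $S$. The cut chosen in $K$ splits $S$, so $\lambda_K>d(S)/3\ge0$. Hence either $S=K$, or $(S,K\setminus S)$ is a cut of $G[K]$ of weight at most $d(S)<3\lambda_K$. In both cases $S$ is listed. ∎

Computing $\mu$ for each listed set identifies $\mathcal C$. Next, we study how the members of $\mathcal C$ overlap.

**Lemma 5.** *If $S,T\in\mathcal C$ overlap, then $d(T)<3d(S)$, and the edges that leave $S$ and lie inside $T$ have total weight more than $(\frac12-2\eta)d(S)$.*

*Proof.* The weight in question is $b=w(S\cap T,T\setminus S)$. By (2) for $T$, we have $(\frac12-\eta)d(T)<b\le d(S)$, which gives the first claim. The set $S\cap T$ is a non-empty proper subset of $S$, and $T\setminus S$ is a non-empty proper subset of $T$. Thus by (1),
$$2b=d(S\cap T)+d(T\setminus S)-d(T)>(1-\eta)d(S)-\eta\,d(T)>(1-4\eta)d(S).\qquad∎$$

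**Corollary 6.** *Suppose that two disjoint sets $T,T'\in\mathcal C$ both overlap $S\in\mathcal C$. Then the edges that leave $S$ and lie inside neither $T$ nor $T'$ have total weight less than $4\eta\,d(S)$. Moreover, no three pairwise disjoint members of $\mathcal C$ overlap $S$.*

*Proof.* No edge lies inside both $T$ and $T'$, so the first claim follows from Lemma 5. A third set would need weight more than $(\frac12-2\eta)d(S)\ge4\eta\,d(S)$ among the remaining edges. ∎

The next lemma extends the second claim from a single set to a connected family.

**Lemma 7.** *Let $\mathcal S\subseteq\mathcal C$ be a connected family with union $U$. Let $T_1,T_2,T_3\in\mathcal C$ be pairwise disjoint sets that all intersect $U$. Then some $T_i$ is contained in $U$ or contains a member of $\mathcal S$.*

*Proof.* Take a counterexample $(\mathcal S,T_1,T_2,T_3)$ with $|\mathcal S|$ minimum. If $T_i$ intersects a member of $\mathcal S$, then the two sets overlap. Hence $|\mathcal S|\ge2$ by Corollary 6. No member of $\mathcal S$ contains another, as otherwise the smaller one could be dropped. So intersecting members of $\mathcal S$ also overlap.

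Consider a set $S\in\mathcal S$ such that $\mathcal S\setminus\{S\}$ is connected. By minimality, some $T_i$ intersects $S$ and no other member of $\mathcal S$. We call it *private* to $S$. We claim that $S$ also intersects a second set $T_j$. Suppose not, remove $S$ from $\mathcal S$, and replace $T_i$ by $S$. The three sets are still pairwise disjoint, and all of them intersect the union $U'$ of $\mathcal S\setminus\{S\}$. The set $S$ is not contained in $U'$, because $S$ intersects $T_i$ and $U'$ does not. It also contains no member of $\mathcal S\setminus\{S\}$. This is a smaller counterexample, which proves the claim.

A connected graph with at least two vertices has two vertices that are not cut vertices. So there are two sets $S,S'$ as above, and we may assume that $T_1$ is private to $S$ and $T_2$ is private to $S'$. By the claim, both $S$ and $S'$ intersect $T_3$. Let $S=S_1,\dots,S_m=S'$ be a shortest path between them in the intersection graph of $\mathcal S$. Its members already form a counterexample with $T_1,T_2,T_3$, so $\mathcal S=\{S_1,\dots,S_m\}$. Put $S_0=T_1$ and $S_{m+1}=T_2$. Then for every $1\le i\le m$, the sets $S_{i-1}$ and $S_{i+1}$ are disjoint and both overlap $S_i$.

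We now bound the weight $b=w(T_3\cap U,\,T_3\setminus U)$ in two ways. By (2), $b>(\frac12-\eta)d(T_3)$.

On the other hand, every edge counted in $b$ leaves some set $S_i$, $1\le i\le m$, that overlaps $T_3$. Its other end is outside $U\cup T_1\cup T_2$, so the edge lies inside neither $S_{i-1}$ nor $S_{i+1}$. By Corollary 6 and Lemma 5, the edges of this kind leaving $S_i$ weigh less than $4\eta\,d(S_i)<12\eta\,d(T_3)$. At most four of the sets $S_i$ overlap $T_3$, since any five vertices of an induced path include three pairwise non-adjacent ones, which Corollary 6 forbids. Hence $b<48\eta\,d(T_3)$. As $48\eta<\frac12-\eta$, this is a contradiction. ∎

*Proof of Theorem 2.* The first sentence of the theorem follows from Lemma 4. Let $\Gamma$ be the intersection graph of $\mathcal C$. By [DMŠ24], it suffices to show that no minimal separator of $\Gamma$ contains three pairwise disjoint sets $T_1,T_2,T_3$. Suppose that one does. Then there are two connected families $\mathcal A,\mathcal B\subseteq\mathcal C$ with disjoint unions such that every $T_i$ intersects both unions. In particular, no $T_i$ is contained in the union of $\mathcal A$ or in the union of $\mathcal B$.

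Fix $i$. The family $\mathcal B$ has a member that intersects $T_i$. It also has a member that is not contained in $T_i$, namely one that intersects another $T_j$. Since $\mathcal B$ is connected, some member has both properties, and this member overlaps $T_i$. Likewise, some member of $\mathcal A$ overlaps $T_i$. Moreover, any two members of $\mathcal A$ that overlap $T_i$ intersect each other. Otherwise, together with the member of $\mathcal B$, they would contradict Corollary 6.

Let $\mathcal S$ consist of the members of $\mathcal A$ that are contained in none of $T_1,T_2,T_3$. A member of $\mathcal A$ that overlaps some $T_i$ belongs to $\mathcal S$, so the union of $\mathcal S$ intersects each $T_i$.

The family $\mathcal S$ is also connected. Indeed, take a path in $\mathcal A$ between two members of $\mathcal S$, and a maximal run of consecutive sets on it that are not in $\mathcal S$. All sets of the run are contained in the same $T_i$. The sets just before and just after the run overlap $T_i$, so they intersect each other, and the run can be skipped.

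Thus $\mathcal S$ and $T_1,T_2,T_3$ contradict Lemma 7. ∎

## 4 Algorithm

In this section, we prove Theorem 1. We describe the algorithm in Section 4.1 and analyze it in Section 4.2. We first work with exact real arithmetic, and deal with rounding at the end.

### 4.1 Description of the algorithm

Let
$$\gamma=\frac{\varepsilon}{5000}\qquad\text{and}\qquad\tau=\frac{2\lceil\log n\rceil}{\gamma}.$$
For a non-empty set $S\subsetneq V$ we define two penalties,
$$p(S)=\max\{0,\ (1-\eta)d(S)+4\tau-\mu(S)\},\qquad q(S)=\max_P\{2\tau(|P|-1)-w(P)\},$$
where $P$ ranges over the partitions of $S$. The trivial partition shows that $q(S)\ge0$. The first penalty measures how far $S$ is from being nearly extreme with margin $4\tau$. The second is large when $S$ falls cheaply into many pieces. We put
$$\pi(S)=p(S)+q(S)\qquad\text{and}\qquad\varphi(S)=d(S)+200\,\pi(S).$$
All these values can be computed in polynomial time.

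Let $\Omega$ be the set of all families of $k-1$ pairwise disjoint non-empty subsets of $V$ whose union is not $V$. A family $F\in\Omega$ defines a $k$-cut, whose last part consists of the uncovered vertices. Its score is $\varphi(F)=\sum_{S\in F}\varphi(S)$. The algorithm samples $F\in\Omega$ from the distribution
$$\nu(F)\propto e^{-\gamma\varphi(F)}$$
and outputs the corresponding $k$-cut. To describe the sampling, we need some more notation.

We call $S$ *stable* if $p(S)=0$. Singletons are stable, and stable sets belong to $\mathcal C$. The *core* $S^*$ of $S$ is obtained as follows. As long as the current set is not stable, we replace it by a non-empty proper subset that minimizes $d$, breaking ties by a fixed rule. Thus $S^*$ is a stable subset of $S$, and it can be computed in polynomial time.

For a non-empty set $S\subsetneq V$ with $S\notin\mathcal C$, we define its *level* and its *relative weight* by
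$$j(S)=\min\{n,\lceil\pi(S)/\tau\rceil\}\qquad\text{and}\qquad r(S)=e^{-\gamma(\varphi(S)-\varphi(S^*))}.$$
Lemma 11 below constructs, for each $1\le j\le n$, a list $L_j$ of at most $n^{30j}$ distinct non-empty proper subsets of $V$ that includes all sets of level $j$. Finally, let $\Omega_0=\{F\in\Omega:F\subseteq\mathcal C\}$ and $a=1-1/n$.

> **Algorithm 1** (sampling from $\nu$)
>
> 1. Sample $F_0\in\Omega_0$ with probability proportional to $e^{-\gamma\varphi(F_0)}$ (Lemma 8).
> 2. For each $T\in F_0$ independently, choose one of the following.
>    - With probability $a$, keep $T$.
>    - With probability $n^{-32j}$, for each $1\le j\le n$, *try level $j$*. That is, compute $L_j$ and pick $i\in\{1,\dots,n^{30j}\}$ uniformly at random. If $L_j$ has an $i$-th member $S$, and $S\notin\mathcal C$, $j(S)=j$, and $S^*=T$, then replace $T$ by $S$ with probability $a\,r(S)\,n^{62j}$. If $T$ is not replaced, restart from Step 1.
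>    - With the remaining probability, restart from Step 1.
> 3. If the resulting family belongs to $\Omega$, return it. Otherwise, restart from Step 1.

The probabilities of the first two options sum to at most 1, because $\sum_jn^{-32j}\le1/n$. Lemma 10 shows that the replacement probability is at most 1. Step 1 is where we use Theorem 2.

**Lemma 8.** *Step 1 can be performed in polynomial time.*

*Proof.* The members of $\Omega_0$ are the independent sets of the intersection graph of $\mathcal C$ that consist of $k-1$ sets of total size less than $n$. There is at least one, formed by singletons. Give each $S\in\mathcal C$ the weight $W(S)=e^{-\gamma\varphi(S)}$, and give a family the product of the weights of its members.

Turn the tree decomposition of Theorem 2 into a nice one, with empty bags at the root and at the leaves. The new bags are subsets of the old ones, so each has $O(|\mathcal C|^4)$ independent subsets.

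For a node $t$ with bag $B_t$, let $D_t$ be the family of sets that occur in bags below $t$ but not in $B_t$. For an independent $I\subseteq B_t$ and $0\le x,y\le n$, let $Z_t(I,x,y)$ be the total weight of the families $J\subseteq D_t$ such that $I\cup J$ is independent, $|J|=x$, and $\sum_{S\in J}|S|=y$. These values satisfy the usual recurrences, where $t'$ denotes the child of $t$.

- At a leaf, the only non-zero value is $Z_t(\emptyset,0,0)=1$.
- If $t$ introduces $S$, then $Z_t(I,x,y)=Z_{t'}(I\setminus\{S\},x,y)$.
- If $t$ forgets $S$, then $Z_t(I,x,y)=Z_{t'}(I,x,y)+W(S)\,Z_{t'}(I\cup\{S\},x-1,y-|S|)$. The second term is present only if $I\cup\{S\}$ is independent.
- At a join node, $Z_t(I,\cdot,\cdot)$ is the convolution of the corresponding tables of the two children.

The total weight of $\Omega_0$ is $\sum_{y<n}Z_{\mathrm{root}}(\emptyset,k-1,y)$. We sample by descending from the root, choosing one term of each sum with probability proportional to its value. ∎

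### 4.2 Analysis of the algorithm

**Privacy.** The range $\Omega$ does not depend on the graph, so we only have to bound the sensitivity of the score.

**Lemma 9.** *Sampling from $\nu$ is $(\varepsilon/2)$-differentially private.*

*Proof.* Change the weight of a pair $uv$ by at most 1. If $S$ contains neither $u$ nor $v$, then $\varphi(S)$ does not change. Otherwise, each of $d(S)$, $\mu(S)$, and $q(S)$ changes by at most 1, and $p(S)$ changes by at most 2. Hence $\varphi(S)$ changes by at most 601. At most two members of a family $F\in\Omega$ contain $u$ or $v$, so $\varphi(F)$ changes by at most 1202. Finally, $2\cdot1202\,\gamma\le\varepsilon/2$. ∎

**Sets that are not nearly extreme.** We show that the sets of level $j$ have very small relative weight, and that there are not many of them.

**Lemma 10.** *For every non-empty $S\subsetneq V$ we have $\varphi(S^*)\le d(S)+400\tau$. If $S\notin\mathcal C$, then $r(S)\le n^{-100j(S)}$.*

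*Proof.* When an unstable set $X$ is replaced by a minimizer $A$, we have
$$d(A)=\mu(X)<(1-\eta)d(X)+4\tau\le\max\{d(X),400\tau\}.$$
Hence $d(S^*)\le\max\{d(S),400\tau\}$.

Since $S^*$ is stable, (1) shows that every cut of $G[S^*]$ has weight at least $\mu(S^*)-d(S^*)/2\ge4\tau$. So every partition $P$ of $S^*$ with at least two parts has $w(P)\ge2\tau|P|$, and therefore $q(S^*)=0$. Thus $\varphi(S^*)=d(S^*)$, which proves the first claim.

If $S\notin\mathcal C$, then $\pi(S)\ge p(S)\ge4\tau$. In particular, $\pi(S)\ge j(S)\tau/2$. It follows that
$$\varphi(S)-\varphi(S^*)\ge200\pi(S)-400\tau\ge100\pi(S)\ge50\,j(S)\,\tau.$$
The second claim follows because $\gamma\tau\ge2\log n$. ∎

**Lemma 11.** *For $1\le j\le n$, one can compute a list $L_j$ of at most $n^{30j}$ sets that includes all sets of level $j$. The running time is $n^{30j}$ times a fixed polynomial in the input length.*

*Proof.* For $j=n$ we list all non-empty proper subsets of $V$. Let $j<n$, so that the sets of level $j$ have $\pi(S)\le j\tau$.

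Starting from $V$, repeatedly split a part $K$ along a cut of $G[K]$ of weight less than $\tau$, as long as this is possible. Let $K_1,\dots,K_s$ be the final parts, and choose a vertex $v_i$ in each $K_i$. Let $G^+$ be obtained from $G$ by adding $\tau$ to the weight of each pair $v_iv_{i+1}$. Every cut of $G^+$ splits some $K_i$ or separates some $v_i$ from $v_{i+1}$, so it has weight at least $\tau$.

The list $L_j$ consists of the proper subsets of $V$ listed by Lemma 4 and both sides of all cuts of $G^+$ of weight at most $14j\tau$. It has at most $n^{10}+2n^{28j}\le n^{30j}$ members, and it can be computed within the stated time. Let $S$ be a set of level $j$. We show that $S\in L_j$.

First suppose that $d(S)\ge10j\tau$. From $p(S)\le j\tau$ we get $\mu(S)\ge0.89\,d(S)+4\tau$. By (1), every cut of $G[S]$ has weight at least $0.39\,d(S)+4\tau$. So $S$ is compact, and it is listed.

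Now suppose that $d(S)<10j\tau$. Let $P$ be the partition of $S$ into its non-empty intersections with $K_1,\dots,K_s$. Exactly $|P|-1$ of the splits separated vertices of $S$, so $w(P)\le\tau(|P|-1)$. Therefore
$$j\tau\ge q(S)\ge2\tau(|P|-1)-w(P)\ge\tau(|P|-1).$$
Thus $S$ contains at most $j+1$ of the vertices $v_i$. The weight of the cut $(S,V\setminus S)$ in $G^+$ is then at most $d(S)+2(j+1)\tau\le14j\tau$, so $S$ is listed. ∎

**Output distribution and running time.** For $F\in\Omega$, let $F^\downarrow$ be obtained from $F$ by replacing each member outside $\mathcal C$ by its core. Cores are non-empty subsets and belong to $\mathcal C$, so $F^\downarrow\in\Omega_0$. By the definition of $r$,
$$e^{-\gamma\varphi(F)}=e^{-\gamma\varphi(F^\downarrow)}\prod_{S\in F\setminus\mathcal C}r(S).\tag{3}$$

**Lemma 12.** *Algorithm 1 returns a sample from $\nu$ in expected polynomial time.*

*Proof.* Consider one pass through Steps 1–3, and let $Z_0=\sum_{F_0\in\Omega_0}e^{-\gamma\varphi(F_0)}$. In Step 2, a set $T$ is kept with probability $a$. It is replaced by a given set $S\notin\mathcal C$ with $S^*=T$ and level $j$ with probability
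$$n^{-32j}\cdot n^{-30j}\cdot a\,r(S)\,n^{62j}=a\,r(S).$$
A family $F\in\Omega$ can arise in only one way: Step 1 selects $F^\downarrow$, and Step 2 replaces $S^*$ by $S$ for each $S\in F\setminus\mathcal C$ and keeps the other sets. By (3), the pass returns $F$ with probability
$$a^{k-1}e^{-\gamma\varphi(F)}/Z_0.$$
Hence the output is distributed according to $\nu$.

Summing over $F\in\Omega_0$ shows that a pass succeeds with probability at least $a^{k-1}\ge(1-1/n)^{n-1}>1/e$. Trying level $j$ takes $n^{30j}$ times polynomial time, and it happens with probability $n^{-32j}$ for each of the $k-1$ sets. So the expected time of a pass is polynomial. The passes are independent, and the lemma follows. ∎

**Accuracy.** Let $\varphi_{\min}=\min_{F\in\Omega}\varphi(F)$.

**Lemma 13.** *We have $\varphi_{\min}\le(2-2/k)\mathrm{OPT}+400k\tau$, and*
$$\mathbb E_{F\sim\nu}\big[e^{\gamma(\varphi(F)-\varphi_{\min})/2}\big]\le n^{11(k-1)}.$$

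*Proof.* Let $V_1,\dots,V_k$ be an optimum $k$-cut, ordered so that $d(V_k)$ is largest. Since $\sum_id(V_i)=2\,\mathrm{OPT}$, we have $\sum_{i<k}d(V_i)\le(2-2/k)\mathrm{OPT}$. The family $\{V_1^*,\dots,V_{k-1}^*\}$ belongs to $\Omega$, so the first claim follows from Lemma 10.

By Lemmas 10 and 11,
$$\sum_{S\notin\mathcal C}\sqrt{r(S)}\le\sum_{j\ge1}n^{30j}n^{-50j}\le1.$$
Group the families $F\in\Omega$ by $F^\downarrow$. Using (3) and $|\Omega_0|\le n^{10(k-1)}$, we obtain
$$\sum_{F\in\Omega}e^{-\gamma\varphi(F)/2}\le2^{k-1}\sum_{F_0\in\Omega_0}e^{-\gamma\varphi(F_0)/2}\le n^{11(k-1)}e^{-\gamma\varphi_{\min}/2}.$$
The expectation in the statement equals this sum times $e^{-\gamma\varphi_{\min}/2}/\sum_{F\in\Omega}e^{-\gamma\varphi(F)}$. The denominator is at least $e^{-\gamma\varphi_{\min}}$, which gives the second claim. ∎

**Rounding.** The scores are rational numbers of polynomial length, so only the exponentials need to be approximated. We store them as floating-point numbers with polynomially many bits in the mantissa and in the exponent. All later operations are additions, multiplications, and divisions of non-negative numbers. We round the probability of each random choice down, and restart with the leftover probability. Such a choice can be made with fair coins in expected polynomial time.

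The dynamic programming runs over a tree of polynomial size, so the relative error in the probability of any output accumulates over only polynomially many roundings. Polynomially many bits therefore ensure that each pass returns each $F$ with its exact probability up to a factor $e^{\pm\rho/2}$, where $\rho=\min\{\varepsilon,1\}/4$. The final distribution then agrees with $\nu$ up to a factor $e^{\pm\rho}$ at every point, and the expected running time remains polynomial.

*Proof of Theorem 1.* By Lemmas 9 and 12 and the preceding paragraph, the algorithm runs in expected polynomial time, and its privacy parameter is at most $\varepsilon/2+2\rho\le\varepsilon$.

Every edge of the $k$-cut defined by $F$ leaves some member of $F$. So the weight of this $k$-cut is at most $\sum_{S\in F}d(S)\le\varphi(F)$. After rounding, the expectation in Lemma 13 is at most $e^\rho n^{11(k-1)}\le n^{11k}$. By Markov's inequality, with probability at least $1-e^{-t}$,
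$$\varphi(F)\le\varphi_{\min}+\frac2\gamma(11k\log n+t)\le\Big(2-\frac2k\Big)\mathrm{OPT}+O\Big(\frac{k\log n+t}{\varepsilon}\Big).$$
Integrating over $t$ gives the bound on the expected weight. ∎

## 5 Lower bound

In this section, we prove Theorem 3. The proof is a standard group privacy argument, like those in [GLM+10, CDFZ24].

*Proof of Theorem 3.* Let $D=\big\lfloor\frac1{2\varepsilon}\log\frac{n-k}{k-1}\big\rfloor$. Fix a vertex $z$ and call the other vertices *leaves*. For a set $I$ of $k-1$ leaves, let $G_I$ be the graph in which the leaves in $I$ are isolated and each of the other $n-k$ leaves is joined to $z$ by an edge of weight $D$. This graph has $\mathrm{OPT}=0$.

Choose $I$ uniformly at random and run the algorithm on $G_I$. Let $X$ be the set of leaves that are not in the part containing $z$. Then $|X|\ge k-1$, and the output has weight $D\,|X\setminus I|$.

Choose a leaf $u\in I$ and a leaf $v\notin I$ uniformly at random, and let $\alpha=\Pr[u\in X]$ and $\beta=\Pr[v\in X]$. The graphs $G_I$ and $G_{I-u+v}$ are connected by a sequence of $2D$ steps between neighboring graphs. Moreover, the pair $(I-u+v,\,u)$ has the same distribution as $(I,v)$. Hence privacy gives
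$$\alpha\le e^{2\varepsilon D}\beta\le\frac{n-k}{k-1}\,\beta.$$
It follows that
$$k-1\le\mathbb E|X|=(k-1)\alpha+(n-k)\beta\le2(n-k)\beta=2\,\mathbb E|X\setminus I|.$$
So the expected weight of the output is at least $D(k-1)/2$ on average over $I$, and therefore for some $I$. ∎

## 6 Conclusion

We showed that for Minimum $k$-Cut, the best non-private ratio and the optimal private additive error can be achieved together, under pure privacy and in expected polynomial time. We end with some open problems.

Our algorithm occasionally takes exponential time, and truncating it gives only approximate privacy. Can Theorem 1 be obtained with pure privacy in worst-case polynomial time? We have also made no attempt to optimize the constants or the degree of the polynomial, and both are large.

Theorems 1 and 3 match for $k\le n^{1-\Omega(1)}$. For larger $k$, they leave a gap between $k\log n$ and $k\log(n/k)$.

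Finally, the proof of Theorem 2 relies on identity (1), which is specific to graphs. We ask whether a similar structure, and similar private algorithms, exist for cuts in hypergraphs.
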